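\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\EE}{\mathbb E}
\newcommand{\EP}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The Algorithmic Breakdown Point of Least Trimmed Squares: Sharp Thresholds for Concentration Steps and Subset Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least trimmed squares resists up to half of the data being wrong, but in practice it is computed by FAST-LTS, which applies concentration steps to randomly sampled starts. We determine how many outliers this algorithm resists, for Gaussian designs with $n\gtrsim p$ observations and adversarially corrupted responses. Each coverage level has a sharp threshold, given by an explicit three-variable minimization. Below the threshold, concentration steps converge geometrically from every start. Above it, there is a contamination that carries all of $e^{cp}$ random starts to an arbitrarily distant fit, although the exact estimator is unharmed. At the default coverage of one half, the threshold is $3.7\%$. The best fixed coverage tolerates between $10\%$ and $12.5\%$, compared with the earlier guarantee of about $1/60$. Lowering the coverage during the iterations transfers the larger tolerance to the default estimator without any sampling.
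\end{abstract}

\section{Introduction}\label{sec:intro}

High-breakdown regression estimators are defined by nonconvex programs, while their users only see the output of a heuristic. The best known example is least trimmed squares (LTS) \citep{R84}. Given a design $X=[x_1,\dots,x_n]^T\in\mathbb R^{n\times p}$, a response $y\in\mathbb R^n$ and a \emph{coverage} $h$, it solves
\begin{equation}\label{eq:lts}
\min_{\beta\in\mathbb R^p}\ Q_h(\beta),\qquad Q_h(\beta)=\min_{|H|=h}\frac1n\sum_{i\in H}(y_i-x_i^T\beta)^2 .
\end{equation}
With the default $h=\lfloor(n+p+1)/2\rfloor$, its breakdown point tends to $1/2$. The standard solver is FAST-LTS \citep{RVD06}. It draws subsets of $p$ observations and fits each exactly, which gives the \emph{elemental fits}. It then improves these by \emph{concentration steps} (C-steps), each of which refits least squares on the $h$ observations with the smallest residuals.

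This paper asks for the breakdown point of the algorithm rather than that of \eqref{eq:lts}. Earlier work bears on the question from three directions.

The first is the classical count of clean subsets \citep{RL87}. If a fraction $\eta$ of the data is corrupted, about $(1-\eta)^{-p}$ draws are needed before one subset avoids all outliers. \citet{HO02} stressed that a resampling algorithm with a limited number of draws need not inherit the properties of the estimator it approximates. Counting does not decide the matter, however, because C-steps can repair a contaminated start.

The second is the convergence theory of iterative trimming. \citet{BJK15} analyzed C-steps under the name TORRENT. For Gaussian designs and a coverage close to $n$, they proved recovery when the corrupted fraction is below roughly $1/60$. \citet{SS19} treated more general losses. Quantile-based row selection has been studied for the Kaczmarz method \citep{HNRS22,S23} and for stochastic gradients \citep{HMR26}. These are sufficient conditions. To our knowledge, the exact tolerance of C-steps has not been found at any coverage.

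The third concerns convex fitting, where an exact answer exists. In the same Gaussian model, least absolute deviations tolerates a fraction $0.239\ldots$ of corrupted responses and no more \citep{DMT07,KP19}. We borrow from that work the idea of balancing clean against corrupted observations along a single direction. Two difficulties are new. The adversary also controls the cutoff that decides which observations are kept. Moreover, a spurious stationary point does not defeat a multistart method unless nearly every start is attracted to it.

Our contributions are as follows. a) For each coverage fraction $\alpha$ we identify a threshold $\eta^*(\alpha)$, below which C-steps converge geometrically from any start, uniformly over all contaminations. b) We prove that the threshold is sharp even for exponentially many elemental starts. In particular, $\eta^*(1/2)\approx0.037$, which is less than one sixth of the tolerance of least absolute deviations. c) We show that a decreasing sequence of coverages tolerates at least as much as the best of its members. This raises the tolerance of the default estimator above $10\%$ with a single start.

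Section~\ref{sec:threshold} defines and evaluates the threshold. Section~\ref{sec:conv} gives the convergence result and Section~\ref{sec:fail} its converse. Section~\ref{sec:schedule} treats varying coverage. All proofs are in the appendix.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\gamma\|_0$ for the number of nonzero entries of $\gamma$, and $e_1$ for the first coordinate vector. Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$. The quantile function of $|Z|$ is $q(s)=\Phi^{-1}((1+s)/2)$. We set
\[
m(s)=\int_0^s q^2=s-2q(s)\phi(q(s)),\qquad T(s)=\int_{1-s}^1q=2\phi(q(1-s)).
\]
The positive constants $C$ and $c$ depend only on the coverage fraction $\alpha$ and the corrupted fraction $\eta$, and may change from line to line.

\section{A Threshold for Concentration Steps}\label{sec:threshold}

Throughout, the rows of $X$ are independent $N(0,I_p)$ vectors and
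\begin{equation}\label{eq:model}
y=X\beta^*+\gamma+\epsilon,\qquad \|\gamma\|_0\le\eta n,\qquad \|\epsilon\|_\infty\le\sigma .
\end{equation}
Both $\gamma$ and $\epsilon$ may depend on $X$, and $\gamma$ is unrestricted in size. Unbounded noise is covered by taking $\sigma$ to be a high quantile of its magnitude and moving the remaining entries into $\gamma$. Elemental fits and C-steps are equivariant. Hence all results hold for $N(0,\Sigma)$ rows with $\Sigma$ positive definite, if errors are measured by $\|\Sigma^{1/2}(\beta-\beta^*)\|$.

Let $H(\beta)$ index $h$ smallest values of $|y_i-x_i^T\beta|$, with ties broken arbitrarily. The C-step is
\begin{equation}\label{eq:cstep}
\beta^+=\arg\min_{b}\sum_{i\in H(\beta)}(y_i-x_i^Tb)^2 ,
\end{equation}
and $Q_h(\beta^+)\le Q_h(\beta)$ by construction. We say that $h$ has \emph{coverage fraction} $\alpha\in[1/2,1)$ if $|h-\alpha n|\le p$. The default $h$ has coverage fraction $1/2$.

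To see how a wrong fit can be stationary, suppose that $\sigma=0$ and $\beta-\beta^*$ is a unit vector $v$. Rank the observations by $|x_i^Tv|$, so that the one of relative rank $s$ has $|x_i^Tv|\approx q(s)$. Let the residual cutoff be $q(\tau)$. A retained clean observation pulls the fit toward $\beta^*$ with force $q(s)^2$. A retained outlier pushes it away with force at most $q(\tau)q(s)$.

The adversary can spend its budget in three ways: a mass $a_1$ of retained outliers ranked just below $\tau$, a mass $a_2$ of retained outliers of the highest ranks, and a mass $a_3$ of discarded outliers ranked below $\tau$. Since a mass $\alpha$ is retained in all, $\tau=\alpha-a_2+a_3$. The net pull is then
\begin{equation}\label{eq:psi}
\Psi_\alpha(a_1,a_2,a_3)=m(\alpha-a_1-a_2)-q(\tau)\Big\{\int_{\tau-a_1}^{\tau}q+T(a_2)\Big\}.
\end{equation}

\begin{defn}\label{def:eta}
For $1/2\le\alpha<1$ and $0\le\eta<1-\alpha$, let $D(\alpha,\eta)$ be the minimum of $\Psi_\alpha(a_1,a_2,a_3)$ over $a_1,a_2,a_3\ge0$ with $a_1+a_2+a_3\le\eta$. Define
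\[
\eta^*(\alpha)=\sup\{\eta\in[0,1-\alpha):D(\alpha,\eta)>0\}.
\]
\end{defn}

The function $D(\alpha,\cdot)$ is continuous, nonincreasing and positive at zero, so $\eta^*(\alpha)>0$. The cap $1-\alpha$ is the breakdown point of the exact estimator.

\begin{thm}\label{thm:values}
i) The number $\eta^*(1/2)$ is the unique root in $(0,0.04)$ of
\[
m(1/2-\eta)=q(1/2-\eta)\,T(\eta),
\]
and $0.036<\eta^*(1/2)<0.038$.

ii) $\eta^*(\alpha)\le1/8$ for every $\alpha\in[1/2,1)$.

iii) $\eta^*(0.89)>1/10$.
\end{thm}

\begin{remark}
Numerically, the root in i) is $0.0370$, $\eta^*(3/4)$ is about $0.088$, and $\eta^*$ peaks at about $0.12$ near $\alpha=0.88$. These evaluations are not used in any proof. By i) and iii), trimming more observations can make the algorithm less resistant, even as it makes the exact estimator more so.
\end{remark}

\section{Convergence from an Arbitrary Start}\label{sec:conv}

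Below the threshold, subset sampling is unnecessary.

\begin{thm}\label{thm:conv}
Let $\eta<\eta^*(\alpha)$ and $n\ge Cp$, and let $h$ have coverage fraction $\alpha$. With probability at least $1-Ce^{-cn}$ over $X$, the following hold simultaneously for all data of the form \eqref{eq:model}.

a) For every $\beta$,
\begin{equation}\label{eq:contract}
Q_h(\beta^+)\le\max\{(1-c)Q_h(\beta),\,C\sigma^2\}.
\end{equation}

b) For every start $\beta^{(0)}$, the iterates $\beta^{(k+1)}=(\beta^{(k)})^+$ satisfy
\begin{equation}\label{eq:rate}
\|\beta^{(k)}-\beta^*\|\le Ce^{-ck}\|\beta^{(0)}-\beta^*\|+C\sigma .
\end{equation}
\end{thm}

In particular, every fixed point of \eqref{eq:cstep} lies within $C\sigma$ of $\beta^*$. From the first step on, the iterates take only finitely many values, so when $\sigma=0$ they reach $\beta^*$ exactly. With Theorem~\ref{thm:values}, this gives a tolerance above $1/10$ for TORRENT with full least squares updates and coverage fraction $0.89$.

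\section{Failure of Subset Sampling}\label{sec:fail}

Above the threshold, neither more C-steps nor subexponentially many more starts help.

\begin{thm}\label{thm:fail}
Let $\eta^*(\alpha)<\eta<1-\alpha$. There is a function $g:\mathbb R\to\mathbb R$, depending only on $\alpha$ and $\eta$, with the following property. Let $n\ge Cp$, let $h$ have coverage fraction $\alpha$, and let $\epsilon$ be independent of $X$ with $\|\epsilon\|_\infty\le\sigma$. For any $L>C\sigma$, put
\[
y=X\beta^*+\gamma+\epsilon,\qquad \gamma_i=L\,g(x_{i1}).
\]
Choose $N$ subsets of $p$ observations independently of the data. Then, with probability at least $1-C(N+1)e^{-cp}$:

i) $\|\gamma\|_0\le\eta n$, and every global minimizer of $Q_h$ is within $C\sigma$ of $\beta^*$;

ii) the $N$ elemental fits, the least squares fit on all the data, and all their C-step iterates are at distance at least $L/2$ from $\beta^*$.
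\end{thm}

Since $L$ is arbitrary, this is breakdown in the usual sense. It does not matter how many steps are applied to each start, or how the final answer is selected among the iterates. The contamination is also simple: it uses no bad leverage points, and each corrupted response depends only on its own first covariate.

The construction has two parts. One group of outliers makes a ball around $\beta^*+Le_1$ invariant under C-steps. A second group, which is trimmed inside that ball, places the full least squares fit at its center. We then show that an elemental fit is, with probability $1-Ce^{-cp}$, very large and nearly orthogonal to $e_1$. The first C-step from such a start selects observations almost without regard to their responses. It therefore nearly reproduces the full least squares fit and lands in the ball.

\begin{remark}
The exponential order is right. When $\sigma=0$, a uniformly drawn subset avoids all outliers with probability at least $(1-\eta-p/n)^p$, and its fit is then $\beta^*$. Hence the number of starts required jumps from one to $e^{\Theta(p)}$ as $\eta$ crosses $\eta^*(\alpha)$. By Theorem~\ref{thm:values}~ii), no fixed coverage fraction moves this jump beyond $1/8$.
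\end{remark}

\section{Decreasing the Coverage}\label{sec:schedule}

The coverage need not stay fixed during the computation. \citet{SWS21} proposed to vary the trimming level along the iterations, gradually reducing the number of observations flagged as outliers. Theorem~\ref{thm:values} suggests moving in the other direction when the target is the default estimator.

Fix $h_1\ge h_2\ge\dots\ge h_J\ge n/2$. From any start, apply C-steps with coverage $h_1$ until $Q_{h_1}$ fails to decrease. Continue in the same way with $h_2,\dots,h_J$, and call the result $\hat\beta$.

\begin{thm}\label{thm:schedule}
Suppose that some $h_j$ has a coverage fraction $\alpha$ with $\eta<\eta^*(\alpha)$, and that $n\ge Cp$. With probability at least $1-Ce^{-cn}$, for all data of the form \eqref{eq:model} and every start,
\[
Q_{h_J}(\hat\beta)\le C\sigma^2\qquad\text{and}\qquad\|\hat\beta-\beta^*\|\le C\sigma .
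\]
\end{thm}

Neither $\eta$ nor the successful level has to be known. Already the two levels $h_1=\lceil0.89n\rceil$ and $h_2=\lfloor(n+p+1)/2\rfloor$ give a fixed point for the default coverage that resists $10\%$ contamination. The same error bound holds if $\hat\beta$ is added to the candidates of FAST-LTS and the one with the smallest objective is returned. We do not claim that Theorem~\ref{thm:schedule} gives the exact tolerance of a decreasing schedule.

\section{Summary}

For Gaussian designs with corrupted responses, we found the exact contamination level at which FAST-LTS stops working with subexponentially many starts. It is $3.7\%$ at the default coverage, against a nominal breakdown point of $50\%$. Below it one arbitrary start suffices, and above it exponentially many are needed. Passing through a larger coverage first is an inexpensive way to raise the tolerance.

The results concern the basic algorithm, without an intercept or nested subsampling, and they require $n/p$ to exceed a constant that depends on $\alpha$ and $\eta$. The corresponding thresholds for S-estimators, and for small $n/p$, remain open.

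\appendix
\numberwithin{equation}{section}
\section{Proofs}

By equivariance we take $\beta^*=0$ throughout.

\subsection{Proof of Theorem~\ref{thm:values}}

Let $f=2\phi$, so that $q'=1/f(q)$ and $T(s)=f(q(1-s))$. The ratio $m(s)/q(s)$ is increasing on $(0,3/4]$. Indeed, its derivative has the sign of $q^3-m/f(q)$. Here $m\le f(0)q^3/3$, and $f(q)>f(0)/3$ because $q\le q(3/4)<1.16$. Also,
\begin{equation}\label{eq:base}
\Psi_\alpha(0,\eta,0)=q(\alpha-\eta)\Big\{\frac{m(\alpha-\eta)}{q(\alpha-\eta)}-T(\eta)\Big\}.
\end{equation}

i) Let $\alpha=1/2$ and $s=a_1+a_2+a_3\in(0,0.04]$. We claim that $\Psi_{1/2}(a_1,a_2,a_3)\ge\Psi_{1/2}(0,s,0)$. Put $\theta_0=q(1/2-s)$ and $\theta=q(\tau)$, where $\tau=1/2-s+a_1+2a_3\in[0.46,0.54]$. On this interval $0.6<q<0.74$ and $q'<1.65$. Moreover, $q(1-s)>2$ and $T(s)<0.1$. Thus
\[
\theta-\theta_0\le1.65(a_1+2a_3),\qquad \int_{\tau-a_1}^\tau q\le0.74a_1,\qquad T(a_2)\le T(s)-2(a_1+a_3).
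\]
It follows that the term subtracted in \eqref{eq:psi} is at most
\[
\theta_0T(s)+0.165(a_1+2a_3)-0.6(1.26a_1+2a_3)\le\theta_0T(s).
\]
The first term of \eqref{eq:psi} is at least $m(1/2-s)$, which proves the claim.

For $\alpha=1/2$, the braces in \eqref{eq:base} are strictly decreasing in $\eta$. The values of $m(1/2-\eta)$ and $q(1/2-\eta)T(\eta)$ are $0.0563$ and $0.0548$ at $\eta=0.036$, and $0.0555$ and $0.0571$ at $\eta=0.038$. So there is a unique root between these points. By the claim, $D(1/2,\eta)>0$ below the root, and $D(1/2,\eta)\le0$ from the root on.

ii) There is nothing to prove if $\alpha\ge7/8$. Otherwise take $\eta=1/8$ in \eqref{eq:base}. The braces are at most
\[
m(3/4)/q(3/4)-T(1/8)<0.241-0.245<0.
\]

iii) Let $\alpha=0.89$, $\eta=0.1$ and $s=a_1+a_2$. Then $\tau\le0.99-s$. The braces in \eqref{eq:psi} integrate $q$ over a set of measure $s$, so they are at most $T(s)$. The derivative of $q(0.99-s)T(s)$ on $(0,0.1]$ is
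\[
q(0.99-s)\,q(1-s)-\frac{f(q(1-s))}{f(q(0.99-s))}\ge q(0.89)^2-1>0 .
\]
Therefore $\Psi_\alpha\ge m(0.79)-q(0.89)T(0.1)>0.334-0.330>0$. Continuity of $D$ finishes the proof. \qed

\subsection{Uniform control of the design}

For a unit vector $v$, let $u_{(1)}\le\dots\le u_{(n)}$ be the ordered values of $|x_i^Tv|$, and put $q_v(s)=u_{(\lceil sn\rceil)}$.

\begin{lemma}\label{lem:unif}
For each $\delta\in(0,1)$ there are $C_\delta,c_\delta>0$ such that, if $n\ge C_\delta p$, then with probability at least $1-2e^{-c_\delta n}$ every unit vector $v$ satisfies:

(a) $\|q_v-q\|_{L^2(0,1)}\le\delta$;

(b) $|q_v(s)-q(s)|\le\delta$ for $0<s\le1-\delta$;

(c) $\big|n^{-1}\#\{i:|x_i^Tv|\le x\}-\EP(|Z|\le x)\big|\le\delta$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Let $W_v=\|q_v-q\|_{L^2(0,1)}$. Taking absolute values and sorting are $1$-Lipschitz operations, so $W_v$ is an $n^{-1/2}$-Lipschitz function of the standard Gaussian vector $Xv$. Further, $\EE W_v\to0$ as $n\to\infty$. This is because empirical measures converge almost surely in the quadratic Wasserstein distance, and $\EE W_v^2\le4$.

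Gaussian concentration now gives $\EP(W_v>\delta/2)\le e^{-n\delta^2/32}$ for large $n$. Apply this on a $(\delta/6)$-net of the sphere with at most $(18/\delta)^p$ points. With probability at least $1-e^{-n/2}$ we have $\|X\|\le3\sqrt n$, and then $v\mapsto W_v$ is $3$-Lipschitz. This proves (a).

If (b) fails at $s$, then by monotonicity of $q_v$ and uniform continuity of $q$ on $[0,1-\delta/2]$, we have $|q_v-q|>\delta/2$ on an interval adjacent to $s$ whose length depends only on $\delta$. So (b) follows from (a) with a smaller $\delta$.

Finally, let $F(x)=\EP(|Z|\le x)$, which is $1$-Lipschitz. If (c) fails at $x$, then $|q_v(s)-q(s)|\ge\delta/2$ at $s=F(x)+\delta/2$ or at $s=F(x)-\delta/2$, and this $s$ lies in $(0,1-\delta/2]$. So (c) follows from (b) with a smaller $\delta$.
\end{proof}

We record three consequences, valid for $\eta<1/2$ and small $\delta$ and $p/n$. First, $\|X\|\le2\sqrt n$. Second, with $\kappa=\frac12m((1-2\eta)/4)^{1/2}$, part (a) gives
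\begin{equation}\label{eq:gram}
\frac1n\sum_{i\in H}(x_i^Tv)^2\ge\kappa^2\qquad\text{whenever }\|v\|=1\text{ and }|H|\ge(1-2\eta)n/4 .
\end{equation}
Thus all C-steps are well defined. Third, for $h\ge n/2-p$, any $h$ observations include at least $(1-2\eta)n/4$ clean ones. Hence
\begin{equation}\label{eq:lower}
Q_h(\beta)^{1/2}\ge\kappa\|\beta\|-\sigma\qquad\text{for all }\beta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:conv}}

Write $D=D(\alpha,\eta)\in(0,1]$ and $s_0=(1+\alpha+\eta)/2<1$. We work on the event of Lemma~\ref{lem:unif}, with $\delta$ and $p/n$ small in terms of $\alpha$ and $\eta$. Let $O$ be the support of $\gamma$. At least $h$ observations are clean, so $Q_h(0)\le\sigma^2$. This proves \eqref{eq:contract} at $\beta=0$.

For $\beta\ne0$, put $t=\|\beta\|$, $v=\beta/t$, $z_i=x_i^Tv$ and $r_i=y_i-tz_i$. Let $H=H(\beta)$ and $\theta=\max_{i\in H}|r_i|$.

\paragraph{The cutoff.}
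Let $S=\{i:t|z_i|<\theta-\sigma\}$, which indexes the $|S|$ smallest values of $|z_i|$. A clean index in $S$ has $|r_i|<\theta$, so it belongs to $H$. Define $a_1,a_2,a_3$ by
\[
na_1=|H\cap O\cap S|,\qquad na_2=|(H\cap O)\setminus S|,\qquad na_3=|(O\cap S)\setminus H| .
\]
Then $a_1+a_2+a_3\le\eta$ and $|H\setminus O|=h-na_1-na_2$. Consequently
\[
|S|\le|H\setminus O|+na_1+na_3=h-na_2+na_3=:\ell ,
\]
and $\ell+1\le s_0n$. Since $tu_{(|S|+1)}\ge\theta-\sigma$, we obtain
\begin{equation}\label{eq:cut}
\theta\le tu_{(\ell+1)}+\sigma .
\end{equation}
By Lemma~\ref{lem:unif}(b), with $A=q(s_0)+1$,
\begin{equation}\label{eq:upper}
Q_h(\beta)^{1/2}\le\theta\le At+\sigma .
\end{equation}

\paragraph{The pull toward the truth.}
Let $G=-n^{-1}\sum_{i\in H}r_iz_i$. A clean index in $H$ contributes at least $tz_i^2-\sigma|z_i|$ to $nG$, and a corrupted one at least $-\theta|z_i|$. The $na_1$ corrupted indices in $H\cap S$ have ranks at most $\ell$. Using \eqref{eq:cut} and $n^{-1}\sum_i|z_i|\le2$, we get $G\ge t\hat\Psi-2\sigma$, where
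\[
\hat\Psi=\frac1n\sum_{j\le h-na_1-na_2}u_{(j)}^2-\frac{u_{(\ell+1)}}n\Big\{\sum_{\ell-na_1<j\le\ell}u_{(j)}+\sum_{j>n-na_2}u_{(j)}\Big\}.
\]
This is \eqref{eq:psi} with $q_v$ in place of $q$, with $h/n$ in place of $\alpha$, and with the cutoff read at $(\ell+1)/n$.

Lemma~\ref{lem:unif}(a) controls the three sums and Lemma~\ref{lem:unif}(b) controls $u_{(\ell+1)}$. Also $|h/n-\alpha|\le p/n$, the function $q$ is uniformly continuous on $[0,s_0]$, and $q^2$ is integrable. Hence $|\hat\Psi-\Psi_\alpha(a_1,a_2,a_3)|\le D/2$, uniformly in $v$ and $(a_1,a_2,a_3)$, once $\delta$ and $p/n$ are small enough. We conclude that
\begin{equation}\label{eq:pull}
G\ge Dt/2-2\sigma .
\end{equation}

\paragraph{Descent.}
Compare $\beta^+$ with $\beta-(G/4)v$ on the set $H$. Since $n^{-1}\sum_iz_i^2\le4$,
\[
Q_h(\beta^+)\le\frac1n\sum_{i\in H}\Big(r_i+\frac G4z_i\Big)^2\le Q_h(\beta)-\frac{G^2}4 .
\]
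If $t\ge8\sigma/D$, then $G\ge Dt/4$ by \eqref{eq:pull}, and $Q_h(\beta)\le(A+1)^2t^2$ by \eqref{eq:upper}. Therefore
\[
Q_h(\beta^+)\le\Big\{1-\frac{D^2}{64(A+1)^2}\Big\}Q_h(\beta).
\]
If $t<8\sigma/D$, then $Q_h(\beta^+)\le Q_h(\beta)\le C\sigma^2$ by \eqref{eq:upper}. This proves \eqref{eq:contract}. Iterating it, and applying \eqref{eq:upper} to $\beta^{(0)}$ and \eqref{eq:lower} to $\beta^{(k)}$, gives \eqref{eq:rate}. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

Condition on $\epsilon$ and on the subsets, and rescale so that $L=1$. We will choose constants in the order $\rho$, $R$, $\delta$. After that we take $C$ large enough that $p/n\le\delta$, $\sigma\le\delta$ and the probability bounds below apply. Write $z_i=x_{i1}$.

\paragraph{The contamination.}
Pick $\eta'\in(\eta^*(\alpha),\eta)$ and a minimizer for $D(\alpha,\eta')\le0$. Increasing $a_1$ leaves $\tau$ unchanged and strictly decreases $\Psi_\alpha$. We may then increase $a_3$ slightly, by continuity. This gives a triple with
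\[
a_1>0,\qquad a_3>0,\qquad a_1+a_2+a_3<\eta,\qquad\Psi_\alpha(a_1,a_2,a_3)<0 .
\]
Partition $[0,1)$ into
\begin{align*}
I_1&=[0,\alpha-a_1-a_2], & I_2&=(\alpha-a_1-a_2,\tau-a_1],\\
I_3&=(\tau-a_1,\tau]\cup(1-a_2,1), & I_4&=(\tau,1-a_2]\cap[0,1).
\end{align*}
Then $I_2$ has measure $a_3$, and $I_1\cup I_3$ has measure $\alpha$. Say that a real number $z$ has \emph{type} $j$ if $2\Phi(|z|)-1\in I_j$. Set
\[
\theta_0=\frac{\int_{I_1}q^2}{\int_{I_3}q},\qquad\theta_-=\max\{\theta_0,q(\alpha-a_1-a_2)\},\qquad\theta_+=q(\tau).
\]
Since $\Psi_\alpha<0$ and $a_1>0$, we have $\theta_-<\theta_+$. Define
\[
g(z)=\begin{cases}0,&z\text{ of type 1 or 4},\\ z+\theta_0\sgn z,&z\text{ of type 3},\\ |K|+2\theta_++K\sgn z,&z\text{ of type 2}.\end{cases}
\]
The quantity $\EE[Zg(Z)]$ is affine in $K$ with slope $\int_{I_2}q>0$. We choose $K$ so that it equals $1$.

Let $\xi(z)=g(z)-z$, the noiseless residual at $\beta=e_1$. It satisfies $|\xi(z)|\le C(1+|z|)$ and
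\begin{gather}
|\xi|\le\theta_-\text{ on types 1 and 3},\qquad|\xi|\ge\theta_+\text{ on types 2 and 4},\label{eq:gap}\\
\EE[Z\xi(Z)]=0,\qquad\EE[Z\xi(Z);\,Z\text{ of type 1 or 3}]=0 .\label{eq:balance}
\end{gather}

We work on the event of Lemma~\ref{lem:unif}. By part (c), $\|\gamma\|_0\le(a_1+a_2+a_3+3\delta)n\le\eta n$. Then $Q_h(0)\le\sigma^2$, so by \eqref{eq:lower} every global minimizer has norm at most $2\sigma/\kappa$. This proves i).

\paragraph{Reference sets.}
Let $\mathcal N$ be a $(1/R)$-net of the unit sphere of $e_1^\perp$, with $|\mathcal N|\le(3R)^p$. The \emph{reference sets} are
\[
H_0=\{i:z_i\text{ has type 1 or 3}\},\qquad H_\omega=\{i:|x_i^T\omega|\le q(\alpha)\}\quad(\omega\in\mathcal N).
\]
By Lemma~\ref{lem:unif}(c), each has size within $5\delta n$ of $h$.

For each reference set $H'$, and also for $H'=\{1,\dots,n\}$, the vectors $1\{i\in H'\}\,\xi(z_i)x_i$ are i.i.d.\ with mean zero. For $H_0$ and the full set, this follows from \eqref{eq:balance}. For $H_\omega$, use \eqref{eq:balance}, the independence of $z_i$ and $x_i^T\omega$, and the symmetry of $x_i^T\omega$.

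The one-dimensional marginals of these vectors are sub-exponential with bounded norm, being dominated by products of two sub-Gaussian variables. Apply Bernstein's inequality \citep[Section~2.8]{V18} and take a union bound over $\mathcal N$ and over a $\frac12$-net of the unit sphere. With probability at least $1-Ce^{-cn}$, all these sets satisfy
\begin{equation}\label{eq:score}
\Big\|\frac1n\sum_{i\in H'}\xi(z_i)x_i\Big\|\le\delta .
\end{equation}
We add this to the event on which we work.

\begin{lemma}\label{lem:step}
There is a constant $C_0$, not depending on $\rho$, $R$ or $\delta$, with the following property. Suppose that for some $\bar\theta$, the set $S=\{i:|y_i-x_i^T\beta|<\bar\theta\}$ differs from a reference set $H'$ in at most $\zeta n$ indices. Then $\|\beta^+-e_1\|\le C_0(\zeta+\delta)^{1/4}$.
\end{lemma}

\begin{proof}
One of the sets $H=H(\beta)$ and $S$ contains the other. Hence $|H\triangle S|=\big||S|-h\big|\le(\zeta+5\delta)n$, and $|H\triangle H'|\le\zeta'n$ with $\zeta'=\min\{1,2\zeta+5\delta\}$.

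The normal equations give
\[
\beta^+-e_1=\Big(\sum_{i\in H}x_ix_i^T\Big)^{-1}\sum_{i\in H}\{\xi(z_i)+\epsilon_i\}x_i .
\]
By \eqref{eq:gram}, \eqref{eq:score} and $\|X\|\le2\sqrt n$,
\[
\kappa^2\|\beta^+-e_1\|\le3\delta+2\Big\{\frac1n\sum_{i\in H\triangle H'}\xi(z_i)^2\Big\}^{1/2}.
\]
The expression in braces is at most $C\int_{1-\zeta'}^1(1+q_{e_1}^2)$. By Lemma~\ref{lem:unif}(a), the Cauchy--Schwarz inequality and $\EE Z^4=3$, this is at most $C(\sqrt{\zeta'}+\delta^2)$. The lemma follows.
\end{proof}

\paragraph{An invariant ball.}
Let $\Delta=(\theta_+-\theta_-)/4$. Gaussian tails decay faster than any power, so we can fix $\rho\in(0,1/2]$ with
\[
C_0\,\EP(|Z|>\Delta/\rho)^{1/4}\le\rho/2 .
\]
Let $B=\{\beta:\|\beta-e_1\|\le\rho\}$. For $\beta\in B$, the $i$th residual is $\xi(z_i)+\epsilon_i-x_i^T(\beta-e_1)$. Take $\bar\theta=(\theta_-+\theta_+)/2$ and $\delta<\Delta$.

By \eqref{eq:gap}, the sets $S$ and $H_0$ agree at every $i$ with $|x_i^T(\beta-e_1)|\le\Delta$. By Lemma~\ref{lem:unif}(c), the other indices make up a fraction at most $\EP(|Z|>\Delta/\rho)+\delta$. For small $\delta$, Lemma~\ref{lem:step} therefore gives $\beta^+\in B$. So C-steps never leave $B$.

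The full least squares fit is within $3\delta/\kappa^2$ of $e_1$, by \eqref{eq:gram} and \eqref{eq:score}. Thus it also lies in $B$.

\paragraph{Remote starts enter the ball.}
Write $\beta=te_1+w$ with $w\perp e_1$. Call $\beta$ \emph{remote} if $\|w\|^2\ge R^2(1+t^2)$. For a remote $\beta$, choose $\omega\in\mathcal N$ within $1/R$ of $w/\|w\|$. Then
\[
\frac{y_i-x_i^T\beta}{\|w\|}=-x_i^T\omega+d_i,\qquad d_i=\frac{y_i-tz_i}{\|w\|}-x_i^T\Big(\frac w{\|w\|}-\omega\Big).
\]
We have $n^{-1}\sum_id_i^2\le C_1/R^2$, where $C_1$ does not depend on $R$ or $\delta$.

Take $\bar\theta=q(\alpha)\|w\|$. The sets $S$ and $H_\omega$ can disagree at $i$ only if $|d_i|>R^{-1/2}$ or $\big||x_i^T\omega|-q(\alpha)\big|\le R^{-1/2}$. By Markov's inequality and Lemma~\ref{lem:unif}(c), such indices make up a fraction at most $C_1/R+2R^{-1/2}+2\delta$. Choosing $R\ge1$ large and then $\delta$ small, Lemma~\ref{lem:step} gives $\beta^+\in B$ for every remote $\beta$.

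\paragraph{Elemental fits are remote.}
We may assume $p\ge3$, since otherwise the probability bound is trivial. Fix a subset $J$ of size $p$. The function $g$ is not a multiple of $z$, so the second moment matrix of $(Z,g(Z))$ is positive definite. Apply Bernstein's inequality to its three entries and use $\|\epsilon\|_\infty\le\delta$. There is then a $\lambda>0$, depending only on $g$, such that with probability at least $1-Ce^{-cp}$,
\begin{equation}\label{eq:indep}
\|y_J-tz_J\|^2\ge\lambda p(1+t^2)\qquad\text{for all }t\in\mathbb R .
\end{equation}

Condition on $(z_J,y_J)$ satisfying \eqref{eq:indep}, and let $F\subset\mathbb R^p$ be the plane they span. The remaining columns of $X_J$ form a standard Gaussian $p\times(p-1)$ matrix $X'$, independent of $(z_J,y_J)$. The elemental fit $(t,w)$ satisfies
\[
X'w=y_J-tz_J\in F\setminus\{0\}.
\]
Let $P_F$ be the orthogonal projection onto $F$. Almost surely, $(I-P_F)X'$ has rank $p-2$, so its kernel is spanned by a unit vector $\omega_0$. Hence $w=\pm\|w\|\omega_0$.

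The matrices $P_FX'$ and $(I-P_F)X'$ are independent. Therefore $V=\|X'\omega_0\|^2=\|P_FX'\omega_0\|^2$ has the $\chi_2^2$ distribution, and
\[
\|w\|^2=\frac{\|y_J-tz_J\|^2}V\ge\frac{\lambda p(1+t^2)}V .
\]
So the fit is remote unless $V>\lambda p/R^2$, an event of probability $\exp\{-\lambda p/(2R^2)\}$.

By a union bound, all $N$ elemental fits are remote with probability at least $1-CNe^{-cp}$. A remote fit has norm at least $1$. All its later iterates lie in $B$, and every point of $B$ has norm at least $1/2$. Undoing the scaling proves ii). \qed

\subsection{Proof of Theorem~\ref{thm:schedule}}

Each level terminates, because C-steps produce only finitely many different fits. Level $j$ ends at a point $\beta$ with $Q_{h_j}(\beta^+)=Q_{h_j}(\beta)$. By \eqref{eq:contract}, this common value is at most $C\sigma^2$.

Lowering the coverage cannot increase the objective, and neither can a C-step. Hence $Q_{h_J}(\hat\beta)\le C\sigma^2$. Since $h_J\ge n/2$ and $\eta<1/2$, inequality \eqref{eq:lower} gives $\|\hat\beta\|\le C\sigma$. The same inequality applies to any candidate with a smaller objective. \qed

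\end{document}
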